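\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Mult}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\WAP}{\mathrm{WAP}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\re}{\operatorname{Re}}

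\begin{document}

\title[Uniformly continuous and almost periodic elements]{Heisenberg pairs and the algebra problem for uniformly continuous and almost periodic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the left uniformly continuous elements of a locally compact quantum group need not form an algebra. If the space of characters is not compact, they form one exactly when the quantum group is semi-regular. The proof uses the right and left regular multiplicative unitaries, and Drinfeld pairs lead to a unimodular counterexample. We also show that neither the almost periodic nor the weakly almost periodic functionals on the Fourier algebra of $\SU(2)$ form an algebra.
\end{abstract}

\maketitle

\section{Introduction}

The left uniformly continuous, the weakly almost periodic and the almost periodic functions on a locally compact group $G$ form $\Cst$-algebras, whose spectra are the standard compactifications of $G$. All three can be defined by the action of $L^1(G)$ on $L^\infty(G)$, and these definitions make sense for any locally compact quantum group $\G$. They give operator systems $\LUC(\G)$, $\WAP(\G)$ and $\AP(\G)$. Nothing in the definitions, however, indicates that these spaces are closed under multiplication.

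The first noncommutative case to be studied was the group von Neumann algebra $\VN(G)$, by Dunkl and Ramirez \cite{DR} and Granirer \cite{Gr}. Here the uniformly continuous elements do form an algebra. Chou \cite{Ch} and Rindler \cite{Ri} found compact groups for which $\VN(G)$ has almost periodic elements outside the $\Cst$-algebra generated by $G$. Whether the almost periodic or the weakly almost periodic elements always form an algebra was left open; see \cite{Ch,Ru2,Da2}. Daws \cite{Da1} proved that they do for commutative Hopf--von Neumann algebras. For the general case, Runde \cite{Ru2} and Daws \cite{Da2} proposed smaller spaces as substitutes.

Runde \cite{Ru1} introduced $\LUC(\G)$ for the quantum groups of Kustermans and Vaes \cite{KV}. He proved that it is a $\Cst$-algebra if $\G$ is coamenable and $C_0(\G)$ has a central approximate unit. Hu, Neufang and Ruan \cite{HNR} proved this for all semi-regular $\G$; compare \cite[Section 5]{BSV}. To our knowledge the general case has remained open. For recent work on $\LUC(\G)$ and weak almost periodicity, see \cite{FKE}.

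Quantum groups that are not semi-regular were discovered by Baaj, Skandalis and Vaes \cite{BSV}, who also showed that a lack of regularity affects the continuity of actions. Roy \cite{Roy} demonstrated how much can be done without regularity if one works with Heisenberg and anti-Heisenberg pairs side by side. He obtained Drinfeld pairs by tensoring one of each kind, and used them to compute the $\Cst$-algebras of the generalised Drinfeld double and its dual.

Here we answer the question about $\LUC(\G)$ in the negative. When $\G$ is not semi-regular, the regular Heisenberg pair appears a second time at infinity in its own Hilbert space. We turn this into a property of the comultiplication alone, and the left regular unitary shows that the property characterises the failure of semi-regularity (Theorem~\ref{the:phantom}). We deduce that, if $C_0(\G)$ has a non-compact space of characters, then $\LUC(\G)$ is an algebra \emph{if and only if} $\G$ is semi-regular (Theorem~\ref{the:luc}). In particular, it is not an algebra for the example of \cite{BSV}. The property travels along Drinfeld pairs, which yields a counterexample that is both unimodular and coamenable (Corollary~\ref{cor:unimodular}).

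The questions about $\AP$ and $\WAP$ have negative answers too, already for groups. We construct an almost periodic $x\in\VN(\SU(2))$ such that $x^*x$ is not even weakly almost periodic (Theorem~\ref{the:ap}). This part rests on Gaussian estimates and does not use Heisenberg pairs.

The article is organised as follows. Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:phantom} characterises semi-regularity. Section~\ref{sec:luc} treats uniformly continuous elements, and Section~\ref{sec:double} applies the outcome to generalised quantum codoubles. Almost periodic elements are the subject of Section~\ref{sec:ap}.

\section{Preliminaries}
\label{sec:prelim}

Hilbert spaces are separable, and inner products are linear in the second variable. We put $\omega_{\eta,\zeta}(t)=\langle\eta,t\zeta\rangle$. The closed linear span of a set $X$ is $[X]$, the multiplier algebra of a $\Cst$-algebra $A$ is $\Mult(A)$, and $\Sigma$ is the flip operator. Characters of $A$ are extended to $\Mult(A)$ without change of notation.

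\subsection{Quantum groups and Heisenberg pairs}

Let $\G=(M,\Delta)$ be a locally compact quantum group \cite{KV}, with $M$ in standard form on $H$. Let $W$ be the right regular multiplicative unitary. The slices of its second leg generate $A=C_0(\G)$, and those of its first leg generate $\hat A$. With $J$ and $\hat J$ the two modular conjugations, put $A^c=JAJ\subset M'$ and $\hat A^c=\hat J\hat A\hat J$. The left regular multiplicative unitary $V$ satisfies
\[
 \hat A^c=[(\omega\otimes\id)(V^*):\omega\in\B(H)_*].
\]
We have $W\in\Mult(\K(H)\otimes A)$ and, for $x\in M$,
\begin{equation}\label{eq:implement}
 (\id\otimes\Delta)W=W_{12}W_{13},\qquad
 \Delta(x)=W(x\otimes1)W^*=V^*(1\otimes x)V .
\end{equation}
Moreover, $[\Delta(A)(A\otimes1)]=A\otimes A=[\Delta(A)(1\otimes A)]$.

\begin{definition}[\cite{MRW}]
Representations $\pi$ of $A$ and $\hat\pi$ of $\hat A$ on the same Hilbert space form a \emph{Heisenberg pair} if
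$W_{\hat\pi3}W_{1\pi}=W_{1\pi}W_{13}W_{\hat\pi3}$. They form an \emph{anti-Heisenberg pair} if
$W_{1\pi}W_{\hat\pi3}=W_{\hat\pi3}W_{13}W_{1\pi}$.
\end{definition}

The two formulas for $\Delta$ in \eqref{eq:implement} say that $W$ comes from a Heisenberg pair on $H$, and $V$ from an anti-Heisenberg pair on $H$. Every modular multiplicative unitary that generates $(A,\Delta)$ also comes from a Heisenberg pair. The next result is due to Woronowicz.

\begin{theorem}[{\cite[Section 3]{Roy}}]\label{the:quasi}
If $(\pi_1,\hat\pi_1)$ and $(\pi_2,\hat\pi_2)$ are Heisenberg pairs, then $\pi_1$ is quasi-equivalent to $\pi_2$, and $\hat\pi_1$ is quasi-equivalent to $\hat\pi_2$.
\end{theorem}

\subsection{Semi-regularity}

For $\eta,\zeta,\xi\in H$ put
\begin{equation}\label{eq:coefficient}
 W_{\eta,\zeta}=(\omega_{\eta,\zeta}\otimes\id)(W)\in A,
 \qquad c_{\eta,\xi}\,\zeta=W_{\eta,\zeta}\,\xi .
\end{equation}
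Then $c_{\eta,\xi}=(\id\otimes\omega_{\eta,\xi})(\Sigma W)$. Let $\mathcal C=[c_{\eta,\xi}:\eta,\xi\in H]$. The quantum group $\G$ is \emph{semi-regular} if $\K(H)\subset\mathcal C$.

\begin{theorem}[{\cite[Section 2]{BSV}}]\label{the:bsv}
The spaces $\mathcal C$, $[A\hat A]$ and $[\hat A^cA^c]$ are irreducible $\Cst$-algebras on $H$, and they are spatially isomorphic.
\end{theorem}

Thus $\G$ is semi-regular if and only if its dual is. If it is not semi-regular, then $\mathcal C\cap\K(H)=0$ by irreducibility.

\subsection{Convolution and characters}

For $x\in M$ and $\omega\in M_*$ write $x*\omega=(\omega\otimes\id)\Delta(x)$. By \eqref{eq:implement}, this element lies in $\Mult(A)$. The map $x\mapsto x*\omega$ is weak* continuous, and it is strongly continuous on bounded sets.

\begin{definition}
We put $\LUC(\G)=[x*\omega:x\in M,\ \omega\in M_*]$. An element $x\in M$ belongs to $\AP(\G)$ if the map $M_*\to M$, $\omega\mapsto x*\omega$, is compact. It belongs to $\WAP(\G)$ if this map is weakly compact.
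\end{definition}

All three spaces are closed under the adjoint.

\begin{theorem}[\cite{HNR}]\label{the:hnr}
If $\G$ is semi-regular, then $\LUC(\G)$ is a $\Cst$-algebra.
\end{theorem}

If $A$ has a character, then $\G$ is coamenable: there is a character $\epsilon$ with $(\id\otimes\epsilon)W=1$; see \cite[Theorem 3.1]{BT}. It follows from \eqref{eq:implement} that
\begin{equation}\label{eq:counit}
 \epsilon(x*\omega)=\omega(x)\qquad(x\in M,\ \omega\in M_*).
\end{equation}
A character $g$ of $A$ defines the right translation $r_g=(\id\otimes g)\Delta$. This automorphism of $A$ is implemented by the unitary $(\id\otimes g)W$, so it extends to $M$. Coassociativity gives
\begin{equation}\label{eq:commute}
 r_g(x*\omega)=r_g(x)*\omega\qquad(x\in M,\ \omega\in M_*).
\end{equation}
Since $A$ is separable, its space of characters is non-compact exactly when some sequence of characters tends to $0$ in the weak* topology.

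\section{Heisenberg pairs at infinity}
\label{sec:phantom}

The following notion refers only to the comultiplication.

\begin{definition}
A \emph{phantom} of $z\in M$ is a bounded sequence $(z_n)$ in $M$ that tends weak* to $0$ and satisfies
\begin{equation}\label{eq:phantom}
 (z_n*\omega)^*(z_n*\omega')\longrightarrow(z*\omega)^*(z*\omega')
 \quad\text{weak*, for all }\omega,\omega'\in M_*.
\end{equation}
\end{definition}

\begin{theorem}\label{the:phantom}
A locally compact quantum group is semi-regular if and only if no non-zero element of $M$ has a phantom.
\end{theorem}

We prove one implication with $W$ and the other with $V$.

\begin{lemma}\label{lem:heisenberg}
If $\G$ is not semi-regular, then some $z\ne0$ has a phantom.
\end{lemma}

\begin{proof}
By polarisation there is a unit vector $\eta$ with $z=W_{\eta,\eta}\ne0$. The separable $\Cst$-algebra $\mathcal C$ contains no non-zero compact operator. Glimm's lemma \cite[Lemma 1.4.11]{BO} therefore gives an orthonormal sequence $(\zeta_n)$ with
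\begin{equation}\label{eq:glimm}
 \langle\zeta_n,c\,\zeta_n\rangle\longrightarrow\langle\eta,c\,\eta\rangle
 \qquad\text{for all }c\in\mathcal C .
\end{equation}
Put $z_n=W_{\eta,\zeta_n}$. These are contractions. They tend weak* to $0$, because $z_n\xi=c_{\eta,\xi}\zeta_n$ and $\zeta_n\to0$ weakly.

For $\omega\in M_*$ let $\eta_\omega=((\id\otimes\omega)W)^*\eta$. The first equation in \eqref{eq:implement} gives $W_{\eta,\zeta}*\omega=W_{\eta_\omega,\zeta}$ for every $\zeta$. Fix $\omega,\omega'\in M_*$ and $\xi,\xi'\in H$, and put
\[
 c=c_{\eta_\omega,\xi}^*\,c_{\eta_{\omega'},\xi'}\in\mathcal C .
\]
By \eqref{eq:coefficient} and \eqref{eq:glimm},
\[
 \langle(z_n*\omega)\xi,(z_n*\omega')\xi'\rangle
 =\langle\zeta_n,c\,\zeta_n\rangle
 \longrightarrow\langle\eta,c\,\eta\rangle
 =\langle(z*\omega)\xi,(z*\omega')\xi'\rangle .
\]
This is \eqref{eq:phantom}.
\end{proof}

\begin{lemma}\label{lem:anti}
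Let $(z_n)$ be a phantom of $z$. Then
\[
 \langle z_n\xi,t\,z_n\xi\rangle\longrightarrow\langle z\xi,t\,z\xi\rangle
 \qquad\text{for all }\xi\in H,\ t\in[\hat A^cA^c].
\]
\end{lemma}

\begin{proof}
For $y\in M$, $\eta\in H$ and $\Xi\in H\otimes H$ put
\[
 F_y(\eta,\Xi)=(\langle\eta|\otimes1)V^*(1\otimes y)\Xi\in H .
\]
By \eqref{eq:implement}, $F_y(\eta,V(\eta'\otimes\xi))=(y*\omega_{\eta,\eta'})\xi$. Hence \eqref{eq:phantom} says that
\begin{equation}\label{eq:gram}
 \langle F_{z_n}(\eta_1,\Xi_1),F_{z_n}(\eta_2,\Xi_2)\rangle
 \longrightarrow
 \langle F_z(\eta_1,\Xi_1),F_z(\eta_2,\Xi_2)\rangle
\end{equation}
whenever $\Xi_1$ and $\Xi_2$ have the form $V(\eta'\otimes\xi)$. Such vectors are total and $(z_n)$ is bounded. So \eqref{eq:gram} holds for all $\Xi_1$ and $\Xi_2$.

For an elementary tensor we have $F_y(\eta,\eta'\otimes\xi)=b\,y\,\xi$ with $b=(\omega_{\eta,\eta'}\otimes\id)(V^*)$. These operators $b$ span a dense subspace of $\hat A^c$. Therefore
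\[
 \langle z_n\xi,b_1^*b_2\,z_n\xi'\rangle\longrightarrow
 \langle z\xi,b_1^*b_2\,z\xi'\rangle
 \qquad(b_1,b_2\in\hat A^c,\ \xi,\xi'\in H).
\]
Take $\xi'=a\xi$ with $a\in A^c$. Since $a$ commutes with $z_n$ and $z$, we obtain the assertion for $t=b_1^*b_2a$. These elements span a dense subspace of $[\hat A^cA^c]$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:phantom}}]
One implication is Lemma~\ref{lem:heisenberg}. Conversely, let $\G$ be semi-regular and let $(z_n)$ be a phantom of $z$. By Theorem~\ref{the:bsv} we may apply Lemma~\ref{lem:anti} to the rank-one operator $t=|z\xi\rangle\langle z\xi|$. This gives $|\langle z\xi,z_n\xi\rangle|^2\to\|z\xi\|^4$. The left side tends to $0$, so $z\xi=0$ for all $\xi$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $\G_1=(M_1,\Delta_1)$ and $\G=(M,\Delta)$ be locally compact quantum groups. Suppose there is an injective normal unital $*$-homomorphism $\iota\colon M_1\to M$ with $\Delta\iota=(\iota\otimes\iota)\Delta_1$. If $\G$ is semi-regular, so is $\G_1$.
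\end{corollary}

\begin{proof}
We have $\iota(y)*\omega=\iota(y*(\omega\circ\iota))$ for $y\in M_1$ and $\omega\in M_*$. Thus $\iota$ maps a phantom of $z$ to a phantom of $\iota(z)$.
\end{proof}

\section{Uniformly continuous elements}
\label{sec:luc}

Our aim in this section is the following converse of Theorem~\ref{the:hnr}.

\begin{theorem}\label{the:luc}
Let $\G$ be a locally compact quantum group such that the space of characters of $C_0(\G)$ is not compact. The following are equivalent:
\begin{enumerate}
\item $\G$ is semi-regular;
\item $\LUC(\G)$ is a $\Cst$-algebra;
\item $x^*x\in\LUC(\G)$ for all $x\in\LUC(\G)$.
\end{enumerate}
\end{theorem}

The first lemma is a gliding hump argument. It places all the terms of a sequence inside a single element.

\begin{lemma}\label{lem:hump}
Suppose the space of characters of $A$ is not compact. For every bounded sequence $(z_n)$ in $M$ there are $t\in M$ and characters $h_n$ of $A$ such that $r_{h_n}(t)-z_n\to0$ strongly.
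\end{lemma}

\begin{proof}
Let $(\xi_j)$ be dense in the unit ball of $H$. After rescaling, and by Kaplansky's density theorem, we may assume that the $z_n$ are contractions in $A$.

Choose characters $g_k$ that tend weak* to $0$. For $a,b\in A$ the element $\Delta(a)(b\otimes1)$ lies in $A\otimes A$, so
\[
 r_{g_k}(a)b=(\id\otimes g_k)\bigl(\Delta(a)(b\otimes1)\bigr)\longrightarrow0
\]
in norm. Taking adjoints, we see that $r_{g_k}(a)\to0$ strictly. Since $\|r_{g_k}^{-1}(a)b\|=\|a\,r_{g_k}(b)\|$, also $r_{g_k}^{-1}(a)\to0$ strictly.

We can therefore choose $h_n$ among the $g_k$, inductively, so that the elements $b_n=r_{h_n}^{-1}(z_n)$ satisfy, for all $m<n$ and $j\le n$,
\[
 \|b_m^*b_n\|,\ \|b_mb_n^*\|\le4^{-n},\qquad
 \|r_{h_m}(b_n)\xi_j\|,\ \|r_{h_n}(b_m)\xi_j\|\le2^{-n}.
\]
By the first two bounds and the Cotlar--Stein lemma, $\sum_nb_n$ converges strongly to some $t\in M$. For $n\ge j$ the last two bounds give
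\[
 \|(r_{h_n}(t)-z_n)\xi_j\|
 \le\sum_{m\ne n}\|r_{h_n}(b_m)\xi_j\|\le n2^{-n}.\qedhere
\]
\end{proof}

The second lemma says that weak* convergence of translates of a uniformly continuous element forces convergence at the identity.

\begin{lemma}\label{lem:ascoli}
Let $y\in\LUC(\G)$, and let $h_n$ be characters of $A$ such that $r_{h_n}(y)$ tends weak* to some $y_\infty\in\Mult(A)$. Then $\epsilon(r_{h_n}(y))\to\epsilon(y_\infty)$.
\end{lemma}

\begin{proof}
Let $\delta>0$, and choose a finite sum $y'=\sum_jt_j*\omega_j$ with $\|y-y'\|\le\delta$. Every subsequence has a further subsequence along which each $r_{h_n}(t_j)$ has a weak* limit $s_j$. Along it, by \eqref{eq:commute}, $r_{h_n}(y')$ tends weak* to $y'_\infty=\sum_js_j*\omega_j$. Hence $\|y_\infty-y'_\infty\|\le\delta$. By \eqref{eq:counit},
\[
 \epsilon(r_{h_n}(y'))=\sum_j\omega_j(r_{h_n}(t_j))
 \longrightarrow\sum_j\omega_j(s_j)=\epsilon(y'_\infty).
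\]
Thus $\limsup_n|\epsilon(r_{h_n}(y))-\epsilon(y_\infty)|\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:luc}}]
Theorem~\ref{the:hnr} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

Suppose $\G$ is not semi-regular. By Theorem~\ref{the:phantom}, some $z\ne0$ has a phantom $(z_n)$. Choose $\omega\in M_*$ with $\omega(z)=1$, and take $t$ and $h_n$ from Lemma~\ref{lem:hump}. Put
\[
 x=t*\omega\in\LUC(\G),\qquad x_n=r_{h_n}(x)=r_{h_n}(t)*\omega .
\]
Then $x_n-z_n*\omega\to0$ strongly. By \eqref{eq:phantom},
\[
 r_{h_n}(x^*x)=x_n^*x_n\longrightarrow y_\infty=(z*\omega)^*(z*\omega)
 \qquad\text{weak*}.
\]
The counit is multiplicative on $\Mult(A)$, so \eqref{eq:counit} gives $\epsilon(y_\infty)=|\omega(z)|^2=1$. On the other hand, $r_{h_n}(t)$ tends weak* to $0$, because $z_n$ does. Hence
\[
 \epsilon(r_{h_n}(x^*x))=|\epsilon(x_n)|^2=|\omega(r_{h_n}(t))|^2\longrightarrow0 .
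\]
Lemma~\ref{lem:ascoli} now shows that $x^*x\notin\LUC(\G)$.
\end{proof}

\begin{corollary}
A coamenable locally compact quantum group $\G$ is semi-regular if and only if $\LUC(\G\times\Z)$ is an algebra.
\end{corollary}

\begin{proof}
The algebra $A\otimes c_0(\Z)$ has the characters $\epsilon\otimes\delta_n$, which tend to $0$. The algebra $\mathcal C$ of $\G\times\Z$ is $\mathcal C\otimes\K(\ell^2\Z)$. So $\G\times\Z$ is semi-regular exactly when $\G$ is.
\end{proof}

\begin{example}\label{ex:bsv}
Let $\mathcal P$ be an infinite set of primes with $\sum_{p\in\mathcal P}1/p<\infty$. Let $\mathcal A$ be the restricted product of the fields $\mathbb Q_p$, $p\in\mathcal P$, with respect to the subrings $\Z_p$. In the $ax+b$ group $G$ of the ring $\mathcal A$, let $G_1$ and $G_2$ be the stabilisers of the points $0$ and $1$. Both are isomorphic to the unit group $\mathcal A^*$. By \cite[Sections 3 and 4]{BSV}, they form a matched pair whose bicrossed product $\G_{\mathcal P}$ is not semi-regular. Moreover, the $\Cst$-algebras of $\G_{\mathcal P}$ and its dual are the crossed products $C_0(G/G_i)\rtimes G_i$, $i=1,2$.

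The point $G_i\in G/G_i$ is fixed, so each of these algebras maps onto $\Cst(G_i)=C_0(\widehat{G_i})$. The dual group $\widehat{G_i}$ is not compact, because $\mathcal A^*$ is not discrete. Theorem~\ref{the:luc} applies, and \emph{$\LUC(\G_{\mathcal P})$ is not an algebra}. The same holds for the dual of $\G_{\mathcal P}$.
\end{example}

\begin{remark}
The unitary antipode exchanges the left and right uniformly continuous elements, so all these statements have right-handed versions. We do not know whether the assumption on characters can be dropped from Theorem~\ref{the:luc}.
\end{remark}

\section{Generalised quantum codoubles}
\label{sec:double}

For $i=1,2$ let $\G_i=(M_i,\Delta_i)$ be a locally compact quantum group, with $H_i$, $A_i$, $\hat A_i$ as above and unitary antipode $R_i$. Let $\chi\in\Mult(\hat A_1\otimes\hat A_2)$ be a bicharacter, and let $\hat\chi$ be the flip of $\chi^*$. Put $\sigma^\chi(b\otimes a)=\chi(a\otimes b)\chi^*$. By \cite[Section 8]{BV},
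\[
 N=\hat A_2''\mathbin{\bar\otimes}\hat A_1'',\qquad
 \Delta_N=(\id\otimes\sigma^\chi\otimes\id)(\hat\Delta_2\otimes\hat\Delta_1)
\]
define a locally compact quantum group $\E$. Following \cite{Roy}, we call it the \emph{generalised quantum codouble}.

\begin{theorem}\label{the:double}
Suppose that $\hat A_1$ and $\hat A_2$ both have characters, and that one of the two character spaces is not compact. If $\G_1$ or $\G_2$ is not semi-regular, then $\LUC(\E)$ is not an algebra.
\end{theorem}

We need the $\Cst$-algebra of $\E$ in the absence of regularity, and this is provided by Roy's construction. The formulas
\[
 \alpha(a)=1\otimes a,\qquad\beta(b)=\hat\chi(b\otimes1)\hat\chi^*
 \qquad(a\in A_1,\ b\in A_2)
\]
define a $\chi$-Heisenberg pair on $H_2\otimes H_1$. Taking transposes, $\bar\alpha(a)=\alpha(R_1(a))^{\mathsf T}$ and $\bar\beta(b)=\beta(R_2(b))^{\mathsf T}$ define a $\chi$-anti-Heisenberg pair on the conjugate space. The associated \emph{Drinfeld pair} is
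\begin{equation}\label{eq:drinfeld}
 \rho=(\bar\alpha\otimes\alpha)\Delta_1,\qquad
 \theta=(\bar\beta\otimes\beta)\Delta_2 .
\end{equation}
It acts on $L=\overline{H_2}\otimes\overline{H_1}\otimes H_2\otimes H_1$.

\begin{theorem}[{\cite[Sections 4--6]{Roy}}]\label{the:roy}
There is a modular multiplicative unitary $U$ on $L\otimes L$ with the following properties.
\begin{enumerate}
\item It generates the $\Cst$-quantum group $(\hat A_2\otimes\hat A_1,\Delta_N)$, represented on the last two factors of $L$.
\item The dual $\Cst$-quantum group has underlying algebra $\mathcal D=[\rho(A_1)\theta(A_2)]$.
\item The maps $\rho$ and $\theta$ intertwine $\Delta_1$ and $\Delta_2$ with the comultiplication of $\mathcal D$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:identify}
We have $C_0(\E)=\hat A_2\otimes\hat A_1$. If $\E$ is semi-regular, then so are $\G_1$ and $\G_2$.
\end{lemma}

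\begin{proof}
Let $U'$ be the right regular unitary of $\E$. Put $C=\hat A_2\otimes\hat A_1$ and $C'=C_0(\E)$. Both $U$ and $U'$ are unitary corepresentations of $(N,\Delta_N)$, and both implement $\Delta_N$ in a faithful normal representation of $N$. If $\pi$ is this representation for $U$, then
\[
 U'_{13}U_{23}=(U'_{1\pi})^*\,U_{23}\,U'_{1\pi}.
\]
Slicing the first two legs gives $[C'C]=C$. By symmetry $[CC']=C'$. Taking adjoints, we obtain $C=C'$.

Thus $U$ and $U'$ generate the same $\Cst$-quantum group. By \cite[Theorem 5]{SW}, the algebra $\mathcal D$ is isomorphic to $C_0(\hat\E)$, compatibly with the comultiplications. Theorem~\ref{the:quasi} shows that this isomorphism extends to the weak closures. It is clear from \eqref{eq:drinfeld} that $\rho$ and $\theta$ extend to injective normal homomorphisms on $M_1$ and $M_2$. They therefore embed $M_1$ and $M_2$ into the von Neumann algebra of $\hat\E$ as in Corollary~\ref{cor:sub}. If $\E$ is semi-regular, then so is $\hat\E$, and hence so are $\G_1$ and $\G_2$.
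\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:double}}]
By Lemma~\ref{lem:identify}, $\E$ is not semi-regular, and tensor products of characters of $\hat A_2$ and $\hat A_1$ are characters of $C_0(\E)$. Some sequence of them tends to $0$. Now apply Theorem~\ref{the:luc}.
\end{proof}

\begin{corollary}\label{cor:unimodular}
There is a unimodular, coamenable locally compact quantum group $\E$ for which $\LUC(\E)$ is not an algebra.
\end{corollary}

\begin{proof}
Take $\G_1=\G_{\mathcal P}$ from Example~\ref{ex:bsv}, let $\G_2$ be its dual, and let $\chi=W$. Theorem~\ref{the:double} applies. The quantum group $\E$ is coamenable because $C_0(\E)$ has a character. It is the quantum double of $\G_{\mathcal P}$ in the sense of \cite{Ya} and \cite[Section 8]{BV}, and every quantum double is unimodular by those references.
\end{proof}

\section{Almost periodic elements}
\label{sec:ap}

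For a locally compact group $G$, the dual quantum group $\hat G$ has von Neumann algebra $\VN(G)$, whose predual is the Fourier algebra $A(G)$. It is regular, so the obstruction of Section~\ref{sec:phantom} is absent. Nevertheless the other two spaces fail to be algebras.

\begin{theorem}\label{the:ap}
Let $G$ be a locally compact group with a closed subgroup isomorphic to $\SU(2)$ or $\SO(3)$. Then there is $x\in\AP(\hat G)$ with $x^*x\notin\WAP(\hat G)$. In particular, neither $\AP(\hat G)$ nor $\WAP(\hat G)$ is an algebra.
\end{theorem}

Let $K$ be $\SU(2)$ or $\SO(3)$. Let $H_d$ be its irreducible representation of dimension $d$, with a highest weight unit vector $v_d$. For $\SO(3)$ only odd $d$ occur. We identify $\VN(K)$ with $\prod_d\B(H_d)$.

The space $H_a\otimes H_b$ contains $H_d$ once if $|a-b|<d<a+b$ and $a+b+d$ is odd, and otherwise not at all. Let $T_d^{ab}\colon H_d\to H_a\otimes H_b$ be the corresponding isometric intertwiner. For $x=(x_d)\in\VN(K)$, the component of $\Delta(x)$ on $H_a\otimes H_b$ is
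\begin{equation}\label{eq:block}
 \Delta(x)_{ab}=\sum_dT^{ab}_d\,x_d\,(T^{ab}_d)^* .
\end{equation}
For $Y\in\B(H_a\otimes H_b)$ put
\[
 \|Y\|_\varepsilon=\sup|\langle\xi\otimes\eta,Y(\xi'\otimes\eta')\rangle|,
\]
the supremum being taken over unit vectors.

\begin{lemma}\label{lem:criterion}
If $\|\Delta(x)_{ab}\|_\varepsilon\to0$ as $\min(a,b)\to\infty$, then $x\in\AP(\hat K)$.
\end{lemma}

\begin{proof}
The unit ball of $A(K)$ is the closed convex hull of the functionals $\omega_{\xi,\xi'}$, where $\xi,\xi'$ are unit vectors in a single $H_a$. So for $Y\in\VN(K)\mathbin{\bar\otimes}\VN(K)$, the map $\omega\mapsto(\omega\otimes\id)Y$ has norm $\sup_{a,b}\|Y_{ab}\|_\varepsilon$.

Let $p_n$ be the central projection onto the blocks with $d\le n$, and put
\[
 Y_n=(p_n\otimes1+(1-p_n)\otimes p_n)\,\Delta(x).
\]
The map associated with $Y_n$ has finite rank. Its distance from $\omega\mapsto x*\omega$ is $\sup_{a,b>n}\|\Delta(x)_{ab}\|_\varepsilon$, which tends to $0$.
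\end{proof}

The proof of the next lemma follows the usual proof of Chevet's inequality. We use the Sudakov--Fernique comparison and Gaussian concentration, as in \cite[Chapters 1 and 3]{LT}.

\begin{lemma}\label{lem:gauss}
For all sufficiently large $d$ there is $x_d\in\B(H_d)$ with $\|x_d\|\le3$ and $\|x_dv_d\|\ge1/2$, such that
\begin{equation}\label{eq:small}
 \|T^{ab}_d\,x_d\,(T^{ab}_d)^*\|_\varepsilon\le5\min(a,b)^{-1/8}
\end{equation}
whenever $H_d$ occurs in $H_a\otimes H_b$.
\end{lemma}

\begin{proof}
Let $X$ be a $d\times d$ matrix of independent standard complex Gaussian variables, and put $x_d=d^{-1/2}X$. The two bounds $\|x_d\|\le3$ and $\|x_dv_d\|\ge1/2$ hold with probability tending to $1$ as $d\to\infty$.

Fix $a,b$, and write $T=T_d^{ab}$ and $m=\min(a,b)$. Put
\[
 S=\{T^*(\xi\otimes\eta):\|\xi\|=\|\eta\|=1\}\subset H_d .
\]
By Schur's lemma, the two partial traces of $TT^*$ are the scalars $d/a$ and $d/b$. Hence
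\[
 \|s\|^2\le\min\{1,\,d/\max(a,b)\}\qquad(s\in S).
\]
If $\max(a,b)>d^2$ and $\|x_d\|\le3$, this already gives
\[
 \|Tx_dT^*\|_\varepsilon\le3d/\max(a,b)\le3m^{-1/2},
\]
which implies \eqref{eq:small}. It remains to treat the pairs with $a,b\le d^2$.

Let $g$ be a standard complex Gaussian vector in $H_d$, and regard $Z=Tg$ as an $a\times b$ matrix. Then $\sup_{s\in S}\re\langle s,g\rangle=\|Z\|$. The partial traces above give $\Ex\,ZZ^*=(d/a)1$ and $\Ex\,Z^*Z=(d/b)1$. By Wick's formula,
\[
 \Ex\Tr(ZZ^*ZZ^*)=\frac{d^2}a+\frac{d^2}b,
 \qquad\text{so}\qquad
 \Ex\|Z\|\le d^{1/2}(2/m)^{1/4}.
\]

Now consider
\[
 F(X)=\|TXT^*\|_\varepsilon=\sup_{s,s'\in S}\re\langle s,Xs'\rangle .
\]
Since $S$ lies in the unit ball,
\[
 \Ex\bigl|\re\langle s,Xs'\rangle-\re\langle t,Xt'\rangle\bigr|^2
 \le\|s-t\|^2+\|s'-t'\|^2 .
\]
The right side is the variance of the corresponding increment of the process $\sqrt2\re\langle s,g\rangle+\sqrt2\re\langle s',g'\rangle$, where $g'$ is an independent copy of $g$. The Sudakov--Fernique inequality yields
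\[
 \Ex F(X)\le2\sqrt2\,\Ex\|Z\|\le4d^{1/2}m^{-1/4}.
\]

The function $F$ is $1$-Lipschitz for the Hilbert--Schmidt norm. Hence $F(X)$ exceeds its mean by more than $d^{1/4}$ with probability at most $e^{-\sqrt d}$. There are at most $d^4$ pairs with $a,b\le d^2$, and $d^4e^{-\sqrt d}\to0$. So, with probability tending to $1$, all these pairs satisfy
\[
 \|Tx_dT^*\|_\varepsilon\le4m^{-1/4}+d^{-1/4}\le5m^{-1/8}.
\]
The last step uses $m\le d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:ap}}]
We first take $G=K$. Put $a_i=4^i+1$ and $b_j=2\cdot4^j+1$. For a large integer $i_0$ let
\[
 E=\{a_i+b_j-1:i_0\le i<j\}.
\]
All these numbers are odd. Define $x\in\VN(K)$ by taking $x_d$ from Lemma~\ref{lem:gauss} for $d\in E$, and $x_d=0$ otherwise.

For $d\in E$, the number $d-1$ has exactly two binary digits equal to $1$. An interval of length at most $2^\ell$ meets at most two dyadic intervals of length $2^\ell$, so it contains at most $2(\ell+1)^2$ elements of $E$. The sum in \eqref{eq:block} runs over an interval of length less than $2m$, where $m=\min(a,b)$. With $\ell=\lceil\log_2(2m)\rceil$, inequality \eqref{eq:small} gives
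\[
 \|\Delta(x)_{ab}\|_\varepsilon\le10(\ell+1)^2m^{-1/8}.
\]
This tends to $0$ as $m\to\infty$. By Lemma~\ref{lem:criterion}, $x\in\AP(\hat K)$.

Let $\omega_a\in A(K)$ be the vector state of $v_a$. The vector $v_a\otimes v_b$ is a highest weight vector of $H_{a+b-1}\subset H_a\otimes H_b$. Hence
\[
 (\omega_a\otimes\omega_b)\Delta(x^*x)=\|x_{a+b-1}v_{a+b-1}\|^2 .
\]
For $i,j\ge i_0$, uniqueness of binary expansions shows that $a_i+b_j-1\in E$ if and only if $i<j$. Therefore $(\omega_{a_i}\otimes\omega_{b_j})\Delta(x^*x)$ is at least $1/4$ for $i<j$, and is $0$ for $i\ge j$. Its two iterated limits along a free ultrafilter are different. Grothendieck's double limit criterion shows that $x^*x\notin\WAP(\hat K)$.

Finally, let $K$ be a closed subgroup of $G$. Then $\VN(K)\subset\VN(G)$, compatibly with the comultiplications, and restriction $A(G)\to A(K)$ is a quotient map. For $y\in\VN(K)$ and $\omega\in A(G)$, the element $y*\omega$ depends only on the restriction of $\omega$. So $y$ is almost periodic, or weakly almost periodic, for $\hat G$ if and only if it is so for $\hat K$.
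\end{proof}

\begin{remark}
Theorem~\ref{the:ap} covers every non-abelian compact connected Lie group. The $\Cst$-algebra generated by $G$ in $\VN(G)$ is contained in $\AP(\hat G)$, so it cannot contain our element $x$. These groups therefore also fail the dual Bohr approximation property of \cite{Ch}.
\end{remark}

\end{document}
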